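\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\usepackage{enumitem}
\setlist{itemsep=0pt, topsep=3pt}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\calA}{{\mathcal{A}}}
\newcommand{\calB}{{\mathcal{B}}}
\newcommand{\calP}{{\mathcal{P}}}

\title{A Short Proof of the Polynomial Integrality Gap\\ for Directed Steiner Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Directed Steiner Tree (DST) problem asks for the cheapest way to connect a root to $k$ terminals in an $n$-vertex directed graph with edge costs. Li and Laekhanukit proved that its flow LP relaxation has integrality gap $\Omega(n^{0.0418})$. Their proof estimates two hypergeometric tails and optimizes two parameters by computer.

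We give a short proof of the stronger bound $\Omega(n^{1/19})$. Our instance consists of the points of a hypercube and its faces of one dimension. A single application of the Cauchy-Schwarz inequality bounds every integral solution, and the pigeonhole principle selects the dimension. No tail bound or estimate of a binomial coefficient is needed.
\end{abstract}

\section{Introduction}

Connecting a source to a set of clients at minimum cost is a basic task in network design. Its directed form is the {\em Directed Steiner Tree} (DST) problem. An instance consists of an $n$-vertex directed graph $G=(V,E)$, a cost $c_e\geq 0$ for each edge $e$, a root $r\in V$, and a set $K\subseteq V\setminus\{r\}$ of $k$ terminals. A solution is a subgraph in which every terminal is reachable from $r$, and we want a cheapest one. Every solution contains an out-arborescence rooted at $r$ that spans $K$, so it suffices to consider such arborescences. We call them {\em Steiner trees}.

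The natural relaxation of DST is the flow LP. Zosin and Khuller \cite{ZK02} proved that its integrality gap is $\Omega(\sqrt{k})$, but their graphs have size exponential in $\sqrt{k}$. In terms of $n$, Halperin et~al.\ \cite{HKK07} obtained a lower bound of $\Omega\big(\log^2 n/(\log\log n)^2\big)$. Whether the gap is poly-logarithmic in $n$ stayed open until Li and Laekhanukit \cite{LL22} showed that it is $\Omega(n^{0.0418})$.

\subsection{Our Results}

We give a simpler proof of the theorem of \cite{LL22}, and it raises the exponent from $0.0418$ to more than $1/19>0.0526$. Theorem~\ref{thm:main} states the precise bound.

We keep the 5-level layout and the uniform LP solution of \cite{ZK02}, in the form given in \cite{LL22}. From \cite{LL22} we also take the ideas of indexing the terminals by subsets of a ground set, and of comparing each terminal with the child of the root that serves it. In that paper, a threshold divides the terminals into near and far ones, and a density argument reduces the theorem to two hypergeometric tail bounds. These follow from a unimodality lemma and Stirling's formula, and the resulting entropy expression is optimized numerically. The preliminary version of \cite{LL22} uses Chernoff bounds instead and gets a smaller, implicit exponent. We know of no other proof.

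Two changes remove all of these steps. First, we use the whole hypercube and its faces, which are product sets. Second, we replace the threshold by an exponential weight in the Hamming distance. The only two sums that we need then factor over the coordinates, and the Cauchy-Schwarz inequality combines them. The proof is self-contained, and its only numerical ingredient is $3^{12}>2^{19}$.

\subsection{Related Work}

For every constant $\epsilon>0$, DST has a polynomial-time $O(k^\epsilon)$-approximation \cite{Zel97,CCC99}. In quasi-polynomial time, the ratio improves to $O(\log^2k/\log\log k)$ \cite{GLL19,GN20}. On graphs with a constant number of levels, a poly-logarithmic integrality gap can be obtained from LP and SDP hierarchies \cite{Rot11,FKK14}, or from a path-based relaxation \cite{PPS26}. On 4-level graphs the flow LP itself has gap $O(\log k)$ \cite{FKK14}, so five levels are the fewest that allow a polynomial gap.

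Our LP solution pairs up opposite points of a face. Similar pairings occur in the nearly complete Ruzsa-Szemer\'edi graphs of Alon, Moitra and Sudakov \cite{AMS12}. Their induced matchings consist of nearly antipodal points of a sphere, or of pairs of words that arise from one another by exchanging coordinates. They use these graphs to answer a question of Vempala on a candidate rounding scheme for DST. Pairs of words at a fixed Hamming distance also underlie the coded caching schemes of Zhong, Cheng and Wei \cite{ZCW20}. Finally, replacing a threshold by an exponential weight is the classical idea behind the Chernoff and Bhattacharyya bounds; see \cite{Che52}. We apply the weight directly to the terminals of a Steiner tree.

\section{The Flow LP Relaxation}
\label{sec:prelim}

For $t\in K$, let $\calP_t$ denote the set of simple $r\to t$ paths in $G$. The flow LP buys capacity $x_e$ on each edge $e$, and sends $f^t_P$ units of flow to $t$ along each path $P\in\calP_t$:
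\begin{align*}
	\min && \sum_{e\in E}c_ex_e \tag{FLP}\label{FLP}\\
	\text{s.t.} && \sum_{P\in\calP_t}f^t_P&=1 &&\forall t\in K\\
	&& \sum_{P\in\calP_t:\,e\in P}f^t_P&\leq x_e &&\forall e\in E,\ t\in K\\
	&& x,f&\geq 0.
\end{align*}
Thus $x$ must support a unit flow from $r$ to each terminal separately. In particular, if every terminal has $s$ edge-disjoint paths from $r$, then setting $x_e=1/s$ on all edges is feasible.

The {\em integrality gap} is the worst ratio, over $n$-vertex instances, between the cost of an optimum Steiner tree and the value of \eqref{FLP}. We prove the following.

\begin{theorem}
	\label{thm:main}
	Let $\delta=1-\frac32\log_3 2\approx 0.0536$. Then \eqref{FLP} has integrality gap $\Omega(n^{\delta}/\log n)$. In particular, the gap is $\Omega(n^{1/19})$, and hence $\Omega(n^{0.0418})$.
\end{theorem}

\paragraph*{Organization.} Section~\ref{sec:instance} describes the instance and its LP solution. Section~\ref{sec:proof} bounds the cost of a Steiner tree from below and completes the proof of Theorem~\ref{thm:main}.

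\section{Zosin-Khuller Type Instance on the Hypercube}
\label{sec:instance}

Let $m\geq1$ be an integer. A {\em face} of the cube $\{0,1\}^m$ is given by a pattern in $\{0,1,*\}^m$, and consists of the points obtained by replacing the stars with bits. The starred coordinates are {\em free}, and their number is the {\em dimension} of the face. There are $3^m$ faces in all.

Fix a dimension $\ell\in\{0,\dots,m\}$, to be chosen later, and let $\calB$ be the set of $\ell$-dimensional faces. Each of them has $2^\ell$ points. Each point lies in $s=\binom m\ell$ of them, one for each choice of the free coordinates. Counting incidences gives
\begin{align}
	2^m s=2^\ell|\calB|. \label{eq:count}
\end{align}

Let $\calA$ and $K$ be two disjoint copies of $\{0,1\}^m$, and let $\calB'=\{F':F\in\calB\}$ be a copy of $\calB$. The graph $G$ has the five levels $\{r\},\calA,\calB,\calB',K$. Its root is $r$ and its terminal set is $K$. The edges are as follows.
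\begin{itemize}
	\item $E_1=\{(r,u):u\in\calA\}$, each of cost $3^m$.
	\item $E_2=\{(u,F)\in\calA\times\calB:u\in F\}$, each of cost $0$.
	\item $E_3=\{(F,F'):F\in\calB\}$, each of cost $2^m$.
	\item $E_4=\{(F',t)\in\calB'\times K:t\in F\}$, each of cost $0$.
\end{itemize}

To obtain an LP solution, fix a terminal $t$. For each of the $s$ faces $F\in\calB$ that contain $t$, take the path
\[
	r\to u\to F\to F'\to t,
\]
where $u$ is the point of $F$ {\em opposite} to $t$, obtained from $t$ by flipping all free coordinates of $F$. Different faces through $t$ have different sets of free coordinates, and so they give different points $u$. The $s$ paths are therefore edge-disjoint, and $x_e=1/s$ is feasible. Its cost is
\begin{align}
	\frac{3^m|\calA|+2^m|\calB|}{s}\leq\frac{2\cdot 6^m}{s}. \label{eq:LP}
\end{align}

\section{Proof of the Polynomial Integrality Gap}
\label{sec:proof}

We show that a Steiner tree cannot use few edges of both $E_1$ and $E_3$.

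\begin{lemma}
	\label{lemma:product}
	If a Steiner tree of $G$ has $a$ edges in $E_1$ and $b$ edges in $E_3$, then $ab\geq 3^m/4^\ell$.
\end{lemma}
\begin{proof}
	Let $\Delta$ denote the Hamming distance. For every point $u$ and every face $F\in\calB$ containing $u$, summing one coordinate at a time gives
	\begin{align}
		\sum_{t\in\{0,1\}^m}3^{-\Delta(u,t)}=\Big(1+\frac13\Big)^m
		\qquad\text{and}\qquad
		\sum_{t\in F}3^{\Delta(u,t)}=(1+3)^\ell. \label{eq:sums}
	\end{align}
	For each of the $2^m$ terminals $t$, let $r\to u_t\to F_t\to F_t'\to t$ be its path in the tree. By the Cauchy-Schwarz inequality,
	\[
		4^m\leq\left(\sum_{t\in K}3^{-\Delta(u_t,t)}\right)\left(\sum_{t\in K}3^{\Delta(u_t,t)}\right).
	\]
	In the first sum, group the terminals by $u_t$. There are at most $a$ groups, and each contributes at most $(4/3)^m$ by \eqref{eq:sums}.

	In the second sum, group the terminals by $F_t$. There are at most $b$ groups. The terminals in the group of $F$ all lie in $F$. They also share the same point $u_t\in F$, because $F$ has only one parent in the tree. So each group contributes at most $4^\ell$ by \eqref{eq:sums}.

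	Hence $4^m\leq a(4/3)^m\cdot b\,4^\ell$, which is the claim.
\end{proof}

By the AM-GM inequality and Lemma~\ref{lemma:product}, every Steiner tree has cost
\[
	3^ma+2^mb\geq2\sqrt{6^m ab}\geq\frac{2\cdot18^{m/2}}{2^\ell}.
\]
Dividing by the bound in \eqref{eq:LP} and using \eqref{eq:count}, we see that the gap of the instance is at least
\[
	\frac{s}{2^\ell\cdot2^{m/2}}=\frac{|\calB|}{2^{3m/2}}.
\]
This holds for every $\ell$, so we choose a dimension with the most faces. There are $3^m$ faces and $m+1$ dimensions. Thus $|\calB|\geq3^m/(m+1)$, and the gap is at least
\[
	\frac{1}{m+1}\left(\frac{3}{2^{3/2}}\right)^m=\frac{3^{\delta m}}{m+1}.
\]

The graph has $1+2\cdot2^m+2|\calB|\leq4\cdot3^m$ vertices. Given $n\geq12$, take the largest $m$ with $4\cdot3^m\leq n$, and add isolated non-terminals until there are $n$ vertices. Then $3^m>n/12$ and $m=O(\log n)$, so the gap is $\Omega(n^\delta/\log n)$. Finally, $3^{12}=531441>524288=2^{19}$ gives $\log_32<12/19$, and so $\delta>1/19$. This proves Theorem~\ref{thm:main}.

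\paragraph{Remark} The following picture is not needed for the proof, but it explains the base $3$. The chosen dimension is about $m/3$. The LP enters a face at a different point for each terminal, always at the full distance $\ell\approx m/3$ from that terminal. A tree enters the face only once, and most terminals of the face are at distance about $m/6$ from the entry point. The base $3$ puts the main contribution to both sums in \eqref{eq:sums} at the same intermediate distance, $m/4$. This distance plays the role of the threshold in \cite{LL22}.

\section{Future Directions}

The right exponent for the integrality gap of \eqref{FLP} remains to be determined, and we have no reason to believe that $\delta$ is optimal even for 5-level graphs. Li and Laekhanukit \cite{LL22} also ask whether a polynomial gap survives a constant number of rounds of an LP or SDP hierarchy. By \cite{Rot11,FKK14}, the number of levels in such instances would have to grow with the number of rounds. It would be interesting to find a version of Lemma~\ref{lemma:product} for deeper graphs, with H\"older's inequality in place of Cauchy-Schwarz.

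\end{document}
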